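\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loren}[2]{\langle #1,#2\rangle_L}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
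\sloppy
\title[Exact criteria for Poisson-Laguerre tessellations]{Exact criteria for existence and sections of hyperbolic Poisson-Laguerre tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, for every $\sigma$-finite isometry-invariant intensity measure on Minkowski space, whether the associated Poisson-Laguerre diagram is a tessellation of hyperbolic space. The weight intensity need not be locally finite, and the answer is an integral test of Shepp type. More precisely, the set where the diagram degenerates hits a given compact set with positive probability if and only if that set has positive capacity for an explicit kernel. The proof rests on a capacity estimate for covering an arbitrary compact set by Poisson balls, valid in every dimension. We then characterize the Poisson-Laguerre tessellations of dimension at least two that are sections of some invariant tessellation of a given higher dimension, and show that a planar section determines the intensity up to a dilation.
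\end{abstract}

\maketitle

\section{Introduction and main results}

A Laguerre diagram assigns each point of a space to the weighted generator whose power at that point is smallest. For Poisson generators one first asks whether the diagram is a tessellation, and then what its sections look like. Gusakova and Spanos \cite{GS} introduced the hyperbolic model and answered both questions when the weight intensity is locally finite. Spanos \cite{Spanos} extended their results to all spaces of nonzero constant curvature, under the same assumption.

Local finiteness excludes weights that accumulate at a finite positive value. In Euclidean space, accumulating weights produce the $\beta'$-Voronoi tessellations \cite{GKT}. They form the delicate case of the general theory in \cite{GW}, where sufficient conditions for existence are given. In this paper we remove the assumption from the hyperbolic existence theorem, and we prove a converse of the sectional theorem.

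\subsection{Laguerre tessellations in hyperbolic space}

Let $\loren{x}{y}=\sum_{i\le d}x_iy_i-x_{d+1}y_{d+1}$ and $\HH^d=\{u:\loren{u}{u}=-1,\ u_{d+1}>0\}$, with origin $o=(0,\dots,0,1)$. Isometries of $\HH^d$ act linearly on $\RR^{d+1}$. We write $B(u,r)$ and $\bar B(u,r)$ for open and closed balls, and $V(r)$ for their volume. The \emph{power function} of $x\in\RR^{d+1}$ is
\[
 p_x(u):=-\loren{x}{u},\qquad u\in\HH^d.
\]
A countable set $\eta\subset\RR^{d+1}$ has the \emph{height function} $\varphi=\inf_{x\in\eta}p_x$ and the cells $\{u:p_x(u)=\varphi(u)\}$, $x\in\eta$. The cells with nonempty interior form the \emph{Laguerre diagram} $\cL(\eta)$.

The generators in \cite{GS} lie in the cone $\cC=\{x:\loren{x}{x}\le0,\ x_{d+1}>0\}$. Put $h(x)=\sqrt{-\loren{x}{x}}$ on $\cC$. If $h(x)>0$, then $x=hv$ with nucleus $v\in\HH^d$ and weight $h$, and $p_x=h\cosh\dist(v,\cdot)$. If $h(x)=0$, the nucleus is the ideal point in the direction of $x$.

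Let $\cL_{\rm hyp}(\mu,\lambda)$ be the diagram of a Poisson process of pairs $(v,h)$ with intensity $\lambda\Vol\otimes\mu$. Theorem~1.1 of \cite{GS} states that, for $d\ge2$ and a nonzero \emph{locally finite} measure $\mu$ on $(0,\infty)$, this diagram is almost surely a tessellation if and only if
\begin{equation}\label{eq:GS}
 \int_{(0,T]}h^{1-d}\,\mu(\dd h)<\infty\qquad\text{for all }T>0.
\end{equation}
Theorems~1.2--1.4 of \cite{GS} identify the sections of these tessellations, and of the ideal Poisson-Voronoi tessellation of \cite{DCELU}, as Poisson-Laguerre tessellations.

\subsection{Random coverings}

Without local finiteness, existence becomes a covering problem of the kind posed by Dvoretzky \cite{Dvoretzky}. The second moment method gives a necessary condition for covering \cite{Billard}. Shepp \cite{Shepp} found the exact criterion for the circle. Kahane \cite{Kahane} characterized the covered compact subsets of the circle by a capacity, and his method also treats simplices in higher dimensions. For balls in higher dimensions, the conditions of \cite{BE} leave a gap. Zhou \cite{Zhou} recently proved the exact integral criterion for covering the whole flat torus by balls with independent uniform centres. We need curved space and arbitrary compact subsets, and we give a self-contained argument for both.

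For a nonincreasing function $W:[0,\infty)\to[0,\infty]$ and a compact set $A$, define
\[
 \capa_W(A):=\Bigl(\inf_\sigma\iint e^{W(\dist(u,u'))}\,\sigma(\dd u)\,\sigma(\dd u')\Bigr)^{-1},
\]
where $\sigma$ ranges over the probability measures on $A$.

\subsection{Main results}

Let $\eta$ be a Poisson process on $\RR^{d+1}\setminus\{0\}$ whose intensity measure $\Lambda$ is invariant under the isometries of $\HH^d$. Set
\begin{equation}\label{eq:MW}
\begin{gathered}
 M(t):=\Lambda\{x:p_x(o)\le t\},\qquad t_*:=\sup\{t\in\RR:M(t)<\infty\},\\
 W(r):=\Lambda\{x:p_x<t_*\text{ on }\bar B(o,r)\},
\end{gathered}
\end{equation}
with $\sup\emptyset=-\infty$. We call $t_*$ the \emph{threshold}. The \emph{singular set} $\Sigma$ consists of the points of $\HH^d$ that have no neighbourhood covered by finitely many cells of $\cL(\eta)$. Thus $\cL(\eta)$ is a tessellation exactly when $\Sigma=\emptyset$.

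\begin{theorem}\label{thm:existence}
Let $d\ge2$ and let $\Lambda$ be any nonzero, $\sigma$-finite, invariant Borel measure on $\RR^{d+1}\setminus\{0\}$.
\begin{enumerate}
\item For every compact $A\subset\HH^d$, we have $\PP(\Sigma\cap A\ne\emptyset)>0$ if and only if $\capa_W(A)>0$.
\item The diagram $\cL(\eta)$ is a tessellation with probability one if
\begin{equation}\label{eq:shepp}
 \int_0^1r^{d-1}e^{W(r)}\,\dd r=\infty,
\end{equation}
and with probability zero otherwise.
\item Under \eqref{eq:shepp}, almost surely $\eta\subset\cC$ and the tessellation is face-to-face and normal. Cells with a nucleus in $\HH^d$ are bounded, and a cell with an ideal nucleus has this nucleus as its only ideal point.
\end{enumerate}
\end{theorem}

For the model of \cite{GS} the criterion takes the following form.

\begin{corollary}\label{cor:mu}
Let $d\ge2$, $\lambda>0$, and let $\mu\neq0$ be a $\sigma$-finite measure on $(0,\infty)$. Let $t_*$ be the supremum of all $T\ge0$ for which the integral in \eqref{eq:GS} is finite. Then $\cL_{\rm hyp}(\mu,\lambda)$ is almost surely a tessellation if and only if either $t_*=\infty$, or $0<t_*<\infty$ and
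\[
 \int_0^1r^{d-1}\exp\Bigl(\lambda\int_{(0,t_*)}V\bigl((\arcosh(t_*/h)-r)_+\bigr)\,\mu(\dd h)\Bigr)\dd r=\infty.
\]
\end{corollary}

A locally finite $\mu$ has $t_*\in\{0,\infty\}$, which gives back \eqref{eq:GS}. Remark~\ref{rem:example} describes a family with $t_*=1$ and a phase transition in $\lambda$. The main step towards Theorem~\ref{thm:existence} is the next result.

\begin{theorem}\label{thm:cover}
Let $X$ be $\RR^d$ or $\HH^d$, $d\ge1$, and let $Q$ be a measure on $(0,1]$ that is finite on compact sets. Let $U\subset X$ be the complement of the union of the balls $B(v,R)$, where the pairs $(v,R)$ form a Poisson process with intensity $\Vol\otimes Q$. Put $W(r)=\int V((R-r)_+)\,Q(\dd R)$. There is $c_d>0$, depending only on $d$, such that for every compact $A\subset X$ of diameter at most $1$,
\[
 c_d\capa_W(A)\le\PP(U\cap A\ne\emptyset)\le c_d^{-1}\capa_W(A).
\]
\end{theorem}

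The lower bound is classical. When $A$ is a Euclidean ball, the resulting integral test is the Poisson counterpart of Zhou's theorem. To our knowledge, the upper bound for arbitrary compact sets is new for $d\ge2$.

To describe sections we use the squared weight as a parameter. For $s\ge0$ let $m_s^d$ be the image of the measure $\dd y/(2\sqrt{\|y\|^2+s})$ on $\RR^d$ under $y\mapsto(y,\sqrt{\|y\|^2+s})$. For a locally finite measure $\nu$ on an interval $[0,s_*)$ and $\alpha>0$, set
\[
 \Lambda^d_\nu:=\int m_s^d\,\nu(\dd s),\qquad
 J^\alpha\nu(r):=\frac{\pi^\alpha}{\Gamma(\alpha)}\int_{[0,r)}(r-s)^{\alpha-1}\,\nu(\dd s),\quad 0\le r<s_*.
\]
We identify the function $J^\alpha\nu$ with the measure on $[0,s_*)$ that has this density. We call $\nu\ne0$ \emph{$d$-admissible} if $\Lambda_\nu^d$ has threshold $\sqrt{s_*}$ and satisfies \eqref{eq:shepp}. For $s_*=\infty$ this is automatic. The corresponding tessellation is denoted by $\cL^d(\nu)$. By Lemmas~\ref{lem:structure} and~\ref{lem:singular} below, every tessellation in Theorem~\ref{thm:existence} is of this form.

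The model $\cL_{\rm hyp}(\mu,\lambda)$ corresponds to the image $\nu$ of $2\lambda h^{1-d}\mu(\dd h)$ under $h\mapsto h^2$. The ideal Poisson-Voronoi tessellation corresponds to $\nu=\delta_0$. Below, $L_k$ denotes a fixed $k$-dimensional totally geodesic subspace.

\begin{theorem}\label{thm:converse}
Let $2\le k<d$ and let $\rho$ be a $k$-admissible measure on $[0,s_*)$. The following are equivalent.
\begin{enumerate}
\item There is an isometry-invariant random tessellation $\cT$ of $\HH^d$ with $\cT\cap L_k\stackrel{d}{=}\cL^k(\rho)$.
\item $\rho=J^{(d-k)/2}\nu$ for a $d$-admissible measure $\nu$ on $[0,s_*)$.
\end{enumerate}
In this case one may take $\cT=\cL^d(\nu)$, and every $\cT$ as in \textup{(1)} is almost surely a Laguerre diagram.
\end{theorem}

The implication (2)$\Rightarrow$(1) is the sectional theorem of \cite{GS}, in the present generality. The new part is (1)$\Rightarrow$(2), where $\cT$ is not assumed to be Poisson, Laguerre or face-to-face, or to have bounded cells.

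\begin{theorem}\label{thm:rigid}
Let $2\le k\le d$ and let $\nu,\nu'$ be $d$-admissible. The laws of $\cL^d(\nu)\cap L_k$ and $\cL^d(\nu')\cap L_k$ coincide if $\Lambda^d_{\nu'}$ is the image of $\Lambda^d_\nu$ under a dilation $x\mapsto cx$, $c>0$. Otherwise they are mutually singular.
\end{theorem}

In Euclidean space, the recovery of generators from cells is studied in \cite{JJV}. Also, sectional Poisson-Voronoi tessellations are known not to be Voronoi tessellations \cite{CWS}. Theorem~\ref{thm:converse} yields exact thresholds for the two families of \cite{GS}.

\begin{corollary}\label{cor:thresholds}
Let $2\le k<d$. Say that a random tessellation of $\HH^k$ extends to $\HH^d$ if it has the law of a section of an invariant random tessellation of $\HH^d$.
\begin{enumerate}
\item The Gaussian-Voronoi tessellation, with $\mu(\dd h)=h^a\,\dd h$ and $a>k-2$, extends to $\HH^d$ if and only if $a\ge d-2$.
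\item The $\beta$-Voronoi tessellation, with $\mu(\dd h)$ proportional to $h^k(h^2-1)^\beta\one\{h>1\}\,\dd h$ and $\beta>-1$, extends to $\HH^d$ if and only if $\beta\ge\frac{d-k}2-1$.
\item The Poisson-Voronoi and ideal Poisson-Voronoi tessellations of $\HH^k$ do not extend to $\HH^d$.
\item No $\cL^k(\rho)$ extends to all dimensions.
\end{enumerate}
\end{corollary}

Our proofs of Theorems~\ref{thm:converse} and~\ref{thm:rigid} use the vertices of planar sections. We do not know whether these two theorems hold for $k=1$.

\medskip\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects facts on invariant intensities and tessellations. Theorem~\ref{thm:cover} is proved in Section~\ref{sec:cover}, and Theorem~\ref{thm:existence} in Section~\ref{sec:existence}. Section~\ref{sec:sections} contains the results on sections.

\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ if $a$ is at most a constant multiple of $b$. We use the Mecke formula and the mapping theorem for Poisson processes as in \cite{LP}.

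\subsection{Power functions and invariant measures}

Along a geodesic with arc length $\tau$, a power function has the form $\alpha e^\tau+\beta e^{-\tau}$. Hence, if $u$ is the midpoint of a segment $[u_-,u_+]$ of length $2r$, then
\begin{equation}\label{eq:mid}
 p_x(u_-)+p_x(u_+)=2\cosh(r)\,p_x(u).
\end{equation}
For $x\in\cC$ we have $\alpha,\beta\ge0$ and $p_x>0$. So $p_x$ is strictly convex, and $\log p_x$ is $1$-Lipschitz. Moreover $\inf p_x=h(x)$.

For $h>0$, the measure $m^d_{h^2}$ is the image of $\frac12h^{d-1}\Vol$ under $v\mapsto hv$, and $m_0^d$ is the invariant measure on the light cone. Polar coordinates give, for $t\ge\sqrt s$,
\begin{equation}\label{eq:cap}
 m^d_s\{x:p_x(o)\le t\}=\frac{\pi^{d/2}}{\Gamma(d/2)}\int_{\sqrt s}^t(\tau^2-s)^{d/2-1}\,\dd\tau.
\end{equation}
Thus the function $M$ of $\Lambda_\nu^d$ is
\begin{equation}\label{eq:M}
 M(t)=\int_0^tJ^{d/2}\nu(\tau^2)\,\dd\tau,\qquad t^2<s_*.
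\end{equation}
The operators $J^\alpha$ preserve local finiteness on $[0,s_*)$ and satisfy $J^\alpha J^\beta=J^{\alpha+\beta}$. They are injective, because integer orders are inverted by differentiation.

\begin{lemma}\label{lem:structure}
Let $\Lambda$ be as in Theorem~\ref{thm:existence}, and suppose $t_*>-\infty$. Then $\Lambda$ is concentrated on $\cC$, and $t_*\ge0$. If $t_*>0$, the restriction of $\Lambda$ to $\{h<t_*\}$ equals $\Lambda_\nu^d$ for a locally finite measure $\nu$ on $[0,t_*^2)$, and
\begin{equation}\label{eq:growth}
 M(at)\ge a^{d-1}M(t),\qquad a\ge1,\ t>0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mid} and invariance, $M(t)\le2M(t\cosh r)$ for all $r\geq 0$. Since $M$ is finite somewhere, $M(t)\to0$ as $t\to-\infty$. Hence $M(t)=0$ for all $t<0$. So $\Lambda$-almost every $p_x$ is nonnegative on a dense subset of $\HH^d$, which forces $x\in\cC$.

If $h(x)<t_*$, then $p_x(u)<t_*$ for some $u$. Therefore $\Lambda$ is locally finite on $\{h<t_*\}$. Invariant Radon measures on $\HH^d$ and on the light cone are unique up to a factor. Apply this to the light cone, and to the radial projection of $\Lambda$ restricted to $\{h\in I\}$ for Borel sets $I$ relatively compact in $(0,t_*)$. This gives the representation by a measure $\nu$, which is locally finite by \eqref{eq:cap}.

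Finally, \eqref{eq:cap} is nonincreasing in $s$, and replacing $(s,t)$ by $(a^2s,at)$ multiplies it by $a^{d-1}$. This proves \eqref{eq:growth} for $at<t_*$. The remaining cases follow by monotonicity.
\end{proof}

\begin{lemma}\label{lem:height}
Suppose $t_*>0$. Then $\PP(\varphi(u)>t)=e^{-M(t)}$ for $t\neq t_*$. Almost surely $0<\varphi\le t_*$, the function $\log\varphi$ is $1$-Lipschitz, and $\sup_{B(o,n)}\varphi=O(n^2)$. The process $\eta$ is mixing under translations along a geodesic.
\end{lemma}

\begin{proof}
The formula is a void probability. It gives $0<\varphi\le t_*$ on a countable dense set, and the Lipschitz property is inherited from the functions $\log p_x$. By \eqref{eq:growth}, $M(t)\gtrsim t$ for large $t$. The ball $B(o,n)$ has a $1$-dense subset with $e^{O(n)}$ points, so the growth bound follows from the Borel--Cantelli lemma.

Let $g_r$ be the translation by $2r$ along a geodesic through $o$, and let $E=\{x:p_x(o)\le t\}$. By \eqref{eq:mid}, $\Lambda(E\cap g_rE)\le M(t/\cosh r)\to0$. Such sets $E$ exhaust $\cC$, so mixing follows from the independence property of $\eta$.
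\end{proof}

\subsection{Tessellations}

We use the conventions of \cite[Section~2.3]{GS}. A tessellation is a locally finite cover by closed convex sets with nonempty, pairwise disjoint interiors. Its cells are locally polyhedral. It is \emph{face-to-face} if cells intersect in common faces, and \emph{normal} if in addition each face of codimension $j$ lies in exactly $j+1$ cells. An \emph{ideal point} of a cell is a point of the unit sphere that lies in its closure in the Beltrami--Klein model. The section $\cT\cap L$ consists of the sets $C\cap L$, $C\in\cT$, that have nonempty interior in $L$.

A subspace $L$ is \emph{generic} for $\cT$ if, for every face of a cell or of a finite intersection of cells, $L$ either misses this face or meets its relative interior transversally. In that case $\cT\cap L$ is a tessellation, and it contains $C\cap L$ for each cell $C$ that meets $L$. For a fixed $\cT$, almost every subspace is generic. By Fubini's theorem, a fixed subspace is almost surely generic for an invariant random tessellation.

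\section{Covering compact sets by random balls}\label{sec:cover}

In this section all constants depend only on $d$, unless stated otherwise. We state three deterministic lemmas, deduce Theorem~\ref{thm:cover}, and then prove the lemmas. For a function $f$ write $\mathcal E_f(\sigma)=\iint f(\dist(u,u'))\,\sigma(\dd u)\sigma(\dd u')$. The first lemma is standard; compare \cite{PP}.

\begin{lemma}\label{lem:energy}
Let $f:[0,\infty)\to[0,\infty]$ be nonincreasing, and let $\sigma$ be a probability measure on a subset of $X$ of diameter at most $1$. For $a\ge1$ we have $\mathcal E_{f(\cdot/a)}(\sigma)\lesssim\mathcal E_f(\sigma)$, with a constant that also depends on $a$. Moreover $\int_0^1r^{d-1}f(r)\,\dd r\lesssim\mathcal E_f(\sigma)$.
\end{lemma}

\begin{lemma}\label{lem:lens}
There is $c\in(0,1)$ such that $\Vol(B(u,R)\cap B(u',R))\le V((R-cr)_+)$ whenever $R\le1$ and $\dist(u,u')=r$.
\end{lemma}

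Put $\delta_j=4^{-j}$. For $z\in X$ and $F\subset X$, let
\[
 S_j(z):=\bar B(z,\delta_j)\setminus\bar B(z,\delta_{j+1}),\qquad
 N_j(F,z):=\#\{0\le i<j:F\cap S_i(z)\ne\emptyset\}.
\]

\begin{lemma}\label{lem:select}
Every nonempty finite set $F\subset X$ of diameter at most $1$ carries a probability measure $\pi_F$ such that
\[
 \pi_F(\bar B(z,\delta_j))\lesssim2^{-N_j(F,z)/5}\qquad\text{for all }z\in X,\ j\ge0.
\]
\end{lemma}

On trees and for Markov chains, hitting probabilities are compared with capacities by studying the first point that is hit \cite{Lyons,BPP}. Here no suitable order is available, and we instead sample an uncovered point from $\pi_F$. The construction of $\pi_F$ by nested nets is a simplified form of the construction of doubling measures in \cite{VK}.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
\emph{Lower bound.} Let $U_n$ be the set not covered by the balls of radius greater than $1/n$. For a probability measure $\sigma$ on $A$, put $Z=\sigma(U_n)/\PP(o\in U_n)$, where $o$ is any fixed point. Then $\EE Z=1$. By Lemmas~\ref{lem:lens} and~\ref{lem:energy},
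\[
 \EE Z^2\le\iint e^{W(c\dist(u,u'))}\,\sigma(\dd u)\sigma(\dd u')\lesssim\mathcal E_{e^W}(\sigma).
\]
Thus $\PP(U_n\cap A\ne\emptyset)\gtrsim\capa_W(A)$. The compact sets $U_n\cap A$ decrease to $U\cap A$, which proves the bound.

\emph{Upper bound.} Suppose $p:=\PP(U\cap A\ne\emptyset)>0$. Fix $\varepsilon>0$ and a finite $\varepsilon$-dense set $A_\varepsilon\subset A$. Decrease every radius by $\varepsilon$, discarding the balls of radius at most $\varepsilon$. From now on, ``ball of the process'' refers to these smaller balls. Let $F$ be the set of points of $A_\varepsilon$ that they do not cover. If $U$ meets $A$, then $F\ne\emptyset$. Hence, with $\pi_\emptyset=0$, the measure $\sigma:=\EE\pi_F$ has total mass at least $p$.

Fix $z\in A_\varepsilon$. Let $E_j$ be the event that no ball of the process contains $\bar B(z,\delta_j)$, so that $\PP(E_j)=e^{-W(\delta_j+\varepsilon)}$. Let $F^{(j)}$ be the set of points of $A_\varepsilon$ that remain uncovered after all balls containing $\bar B(z,\delta_j)$ have been removed. Then:
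\begin{itemize}
\item $F^{(j)}$ is independent of $E_j$, and $F=F^{(j)}$ on $E_j$;
\item $F^{(0)}\subset F^{(1)}\subset\cdots$, because more balls are removed as $j$ grows.
\end{itemize}
Put $G_j=\one\{F^{(j)}\cap S_j(z)\ne\emptyset\}$. If $F$ meets $S_j(z)$, then $E_j$ occurs. So Lemma~\ref{lem:select} and the first property give
\[
 \sigma(S_j(z))\lesssim\EE\bigl[\one_{E_j}G_j\,2^{-N_j(F^{(j)},z)/5}\bigr]
 =e^{-W(\delta_j+\varepsilon)}\,\EE\bigl[G_j\,2^{-N_j(F^{(j)},z)/5}\bigr].
\]
By the second property, $N_j(F^{(j)},z)\ge G_0+\dots+G_{j-1}$. For every sequence of zeros and ones,
\[
 \sum_{j\ge0}G_j\,2^{-(G_0+\dots+G_{j-1})/5}\le\sum_{n\ge0}2^{-n/5}.
\]
Consequently $\sum_je^{W(\delta_j+\varepsilon)}\sigma(S_j(z))\lesssim1$. Also $\sigma(\{z\})\le\PP(z\in F)=e^{-W(\varepsilon)}$. The sets $S_j(z)$ cover $A\setminus\{z\}$, and $\delta_j<4\dist(z,u)$ for $u\in S_j(z)$. Therefore
\[
 \int e^{W(4\dist(z,u)+\varepsilon)}\,\sigma(\dd u)\lesssim1\qquad\text{for every }z\in A_\varepsilon.
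\]

After normalization, $\sigma$ is a probability measure on $A$ with energy $\lesssim1/p$ for the kernel $e^{W(4r+\varepsilon)}$. Let $\sigma_0$ be a weak limit point of these measures as $\varepsilon\to0$. For each fixed $\varepsilon_0>0$ the kernel $e^{W(4r+\varepsilon_0)}$ is continuous, so $\sigma_0$ satisfies the same bound for this kernel. By monotone convergence, the bound holds for $e^{W(4r)}$. Lemma~\ref{lem:energy} now gives $\mathcal E_{e^W}(\sigma_0)\lesssim1/p$, that is, $p\lesssim\capa_W(A)$.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $0<r\le1$. Using a maximal $r/2$-separated set, partition the support of $\sigma$ into $O(r^{-d})$ sets $D_i$ of diameter at most $r$, each within distance $ar$ of a bounded number of the others. Then
\[
 \sigma^{\otimes2}\{\dist\le ar\}\lesssim\sum_i\sigma(D_i)^2\le\sigma^{\otimes2}\{\dist\le r\},
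 \qquad \sum_i\sigma(D_i)^2\gtrsim r^d.
\]
The comparison of the two outer terms is trivial for $r>1$. Both claims follow by integrating over the level sets of $f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lens}]
We may assume $0<r<2R$. Consider the points at distance $\ell\in(R-r/2,R)$ from $u$ in directions that make an angle at least $2\pi/3$ with $[u,u']$. Since the curvature is nonpositive, their squared distance from $u'$ is at least $\ell^2+r^2+\ell r\ge(\ell+r/2)^2>R^2$. Thus
\[
 \Vol(B(u,R)\setminus B(u',R))\gtrsim V(R)-V(R-r/2)\gtrsim rR^{d-1}.
\]
On the other hand, $V(R)-V((R-cr)_+)\lesssim crR^{d-1}$ uniformly in $c$. Choose $c$ small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Choose sets $F_0\subset F_1\subset\dots\subset F$ such that $F_i$ is maximal among the subsets of $F$ with pairwise distances greater than $\delta_i$. Then $F_0$ is a single point, and $F_i=F$ for large $i$. Form a tree with level $i$ equal to $F_i$ by letting the parent of $x\in F_{i+1}$ be a nearest point of $F_i$. In particular, each point of $F_i$ is one of its own children. The ancestor $x_i$ of $x\in F$ at level $i$ satisfies $\dist(x,x_i)\le\frac43\delta_i$. Define $\pi_F$ by giving mass $1$ to the root and dividing the mass of each node equally among its children.

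Let $x\in F\cap\bar B(z,\delta_j)$, and suppose that $y\in F\cap S_i(z)$ for some $2\le i\le j-3$. We claim that one of the nodes $x_{i-2},\dots,x_{i+2}$ has at least two children. If not, then $x_{i-2}=\dots=x_{i+3}=:w$, and $w$ is the only descendant of the node $x_{i-2}$ at level $i+3$. Since $\dist(w,z)\le\frac73\delta_{i+3}$, we have
\[
 \tfrac43\delta_{i+3}<\dist(y,w)\le2\delta_i.
\]
The first inequality shows that $y_{i+3}\ne w$. The second gives $\dist(y_{i-1},w)\le\frac43\delta_{i-1}+2\delta_i<\frac12\delta_{i-2}$, so $y_{i-2}=w$. Hence $y_{i+3}$ is a second descendant, a contradiction.

It follows that at least $(N_j(F,z)-4)/5$ of the nodes $x_0,\dots,x_{j-1}$ have two or more children. The node $x_j$ therefore has mass at most $2^{-(N_j(F,z)-4)/5}$. The possible nodes $x_j$ are $\delta_j$-separated points of $B(z,3\delta_j)$, so their number is bounded.
\end{proof}

\section{Poisson-Laguerre tessellations}\label{sec:existence}

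We first identify the singular set with an uncovered set. For $x\in\cC$ put $B_x=\{u:p_x(u)<t_*\}$. When $0<t_*<\infty$, this set is a horoball if $h(x)=0$, a ball of radius $\arcosh(t_*/h(x))$ if $0<h(x)<t_*$, and empty otherwise.

\begin{lemma}\label{lem:singular}
Suppose $t_*>0$. Almost surely $\Sigma=\HH^d\setminus\bigcup_{x\in\eta}B_x$. If this set is empty, then $\cL(\eta)$ is face-to-face and normal, and it is unchanged when the points with $h(x)\ge t_*$ are deleted.
\end{lemma}

\begin{proof}
The measure $\Lambda_\nu^d$ vanishes on affine hyperplanes. By the Mecke formula, almost surely any $d+2$ points of $\eta\cap\{h<t_*\}$ are affinely independent, and any $d$ of them are linearly independent.

Let $\varphi(u)<t_*$. Almost surely, for all points $u'$ of a countable dense set and all $t<t_*$, only finitely many $x\in\eta$ satisfy $p_x(u')\le t$. By the Lipschitz property, near $u$ the function $\varphi$ is the minimum of finitely many power functions, all with $h<t_*$. Let $x_0,\dots,x_j$ be the generators that attain the minimum at $u$. They lie on the affine hyperplane $\{x:p_x(u)=\varphi(u)\}$. Hence $j\le d$, and the differences $x_i-x_0$ are linearly independent tangent vectors at $u$. Near $u$, the diagram is thus the normal fan of a $j$-simplex: it consists of $j+1$ full-dimensional cells that meet in a face of codimension $j$. In particular $u\notin\Sigma$. The cells of $x$ and $x'$ intersect in their common face on $\{p_x=p_{x'}\}$, so the last assertion follows as well.

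Now let $t_*<\infty$ and $\varphi(u)=t_*$, and suppose $u\notin\Sigma$. Let $x_1,\dots,x_j$ generate the cells of $\cL(\eta)$ that contain $u$. Near $u$ we have $\min_ip_{x_i}=\varphi\le t_*$. Each $p_{x_i}$ is at most $t_*$ on an open set, so $h(x_i)<t_*$. If $j\le d$, all $p_{x_i}$ coincide along some geodesic through $u$. Strict convexity then gives $\varphi>t_*$ at points near $u$, which is impossible. So $d+1$ generators have power $t_*$ at $u$.

This has probability zero. Indeed, given $d$ linearly independent generators, the equations $p_{x_i}(u)=t_*$ define an affine line, which meets $\HH^d$ in at most two points. A further generator would have to lie on one of two affine hyperplanes, and the Mecke formula excludes this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Suppose first that $t_*\le0$. By Lemma~\ref{lem:structure}, $t_*\in\{-\infty,0\}$ and $W\equiv0$. For fixed $u$, almost surely $\varphi(u)=t_*$ and the infimum is not attained. No cell meets a given countable dense set, so $\cL(\eta)$ is empty and $\Sigma=\HH^d$. If $t_*=\infty$, then $W\equiv\infty$ by \eqref{eq:growth}, and $\Sigma=\emptyset$ by Lemma~\ref{lem:singular}. This proves (1) and (2) in these cases.

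Let $0<t_*<\infty$. The sets $B_x$ with $t_*/\cosh1\le h(x)<t_*$ form a process of balls as in Theorem~\ref{thm:cover}. The other nonempty sets $B_x$ are independent of these. By \eqref{eq:cap}, the expected number of them that meet $\bar B(o,R)$ is at most
\begin{equation}\label{eq:large}
 \nu\bigl([0,t_*^2/\cosh^21]\bigr)\;m_0^d\{x:p_x(o)\le e^Rt_*\}<\infty.
\end{equation}
So they change $W$ by a bounded amount, and with positive probability none of them meets $A$. Writing $A$ as a finite union of compact sets of diameter at most $1$, we obtain (1) from Theorem~\ref{thm:cover} and Lemma~\ref{lem:singular}.

If \eqref{eq:shepp} holds, every compact set has capacity zero by Lemma~\ref{lem:energy}, so $\Sigma=\emptyset$ almost surely. Otherwise the volume measure on a small ball has finite energy, and $\PP(\Sigma\ne\emptyset)>0$. By mixing, this probability is one. This proves (2).

For (3), only the claims on ideal points remain. Let $u_n$ be points of the cell of $x$ with $u_n/(u_n)_{d+1}\to(\theta,1)$, where $\|\theta\|=1$. By Lemma~\ref{lem:height}, $p_x(u_n)/(u_n)_{d+1}\to0$. Hence $\loren{x}{(\theta,1)}=0$, and $x$ is a positive multiple of $(\theta,1)$. Conversely, let $h(x)=0$ and let $u$ lie in the cell of $x$. Since $\loren{x}{x}=0\le-\loren{x'}{x}$ for all $x'\in\cC$, the ray from $u$ towards the nucleus stays in the cell.
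\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
Here $M(t)=\lambda\int_{(0,t]}V(\arcosh(t/h))\,\mu(\dd h)$. The integrand is $\lesssim h^{1-d}$, and it is $\gtrsim h^{1-d}$ on $(0,t']$ for each $t'<t$. So the two definitions of $t_*$ agree. For $0<t_*<\infty$, the exponent in the corollary is $W(r)$.
\end{proof}

\begin{remark}\label{rem:example}
Let $\mu(\dd h)=(1-h)^{-\beta}\one\{\frac12<h<1\}\,\dd h$, in analogy with the $\beta'$-Voronoi model. For $\beta<1$ we have $t_*=\infty$. For $\beta\ge1$ we have $t_*=1$, and the substitution $h=1/\cosh R$ gives the radius intensity $\lambda2^\beta R^{1-2\beta}(1+O(R^2))\,\dd R$. Thus $W$ is bounded for $1\le\beta<\frac d2+1$, and it grows like a power of $1/r$ for $\beta>\frac d2+1$. For $\beta=\frac d2+1$,
\[
 W(r)=\gamma\log(1/r)+O(1),\qquad\gamma:=2^{d/2+1}\kappa_d\lambda,
\]
where $\kappa_d$ is the volume of the Euclidean unit ball. The diagram is therefore a tessellation exactly when $\beta<1$, or $\beta>\frac d2+1$, or $\beta=\frac d2+1$ and $\gamma\ge d$. For $\beta=\frac d2+1$, the singular set hits $A$ with positive probability if and only if $A$ has positive capacity for the kernel $r^{-\gamma}$.
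\end{remark}

\section{Sectional properties}\label{sec:sections}

\subsection{Sections of Poisson-Laguerre tessellations}

For a subspace $L$, let $\proj_L$ be the Lorentz-orthogonal projection onto its linear span $\lin L$. We begin with the direct statement. It follows from the projection argument of \cite[Section~5]{GS}.

\begin{proposition}\label{prop:direct}
Let $\nu$ be $d$-admissible, $1\le k<d$, and $\rho=J^{(d-k)/2}\nu$. The restriction of the height function to $L_k$ is the height function of a Poisson process with intensity $\Lambda^k_\rho$, and $\cL^d(\nu)\cap L_k$ is the diagram of this process. The function $M$ is the same in both dimensions. If $k\ge2$, then $\rho$ is $k$-admissible.
\end{proposition}

\begin{proof}
We may take $L_k=\HH^d\cap\{x_{k+1}=\dots=x_d=0\}$. On $L_k$, the vectors $x$ and $\proj_{L_k}x$ have the same power function. By definition, $m_s^d$ projects to $\int_{\RR^{d-k}}m^k_{s+\|z\|^2}\,\dd z$. Polar coordinates in $z$ show that the projection of $\Lambda_\nu^d$ agrees with $\Lambda^k_\rho$ on $\{h<t_*\}$. The other projected points can be deleted, because $\varphi<t_*$.

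The functions $M$ agree below $t_*$. If $t_*<\infty$, then \eqref{eq:shepp} forces $M(t_*-)=W(0)=\infty$, so they agree everywhere. The section is almost surely a tessellation, so admissibility follows from Theorem~\ref{thm:existence}.
\end{proof}

\subsection{Recovering the height function}

Both remaining theorems depend on reconstructing $\varphi$ from the cells. We state three lemmas for this purpose and postpone their proofs to Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:ends}
Let $\cT$ be an invariant random tessellation of $\HH^d$ whose planar sections have the law of $\cL^2(\rho)$ for a $2$-admissible $\rho$. Almost surely each cell of $\cT$ has at most one ideal point.
\end{lemma}

A plane $H$ is called \emph{regular} for a tessellation $\cT$ if it is generic and $\cT\cap H$ is a normal, face-to-face Laguerre diagram.

\begin{lemma}\label{lem:lift}
Let $\cT$ be a tessellation of $\HH^2$ or $\HH^3$ whose cells have at most one ideal point, and suppose that the regular planes are dense among all planes. Let $P,P'$ be regular planes, possibly equal, that contain a generic geodesic $g$. Choose any generators for $\cT\cap P$ and for $\cT\cap P'$, and let $\psi,\psi'$ be the restrictions of their height functions to $g$. Then there are $c>0$ and $\alpha,\beta\in\RR$ with
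\begin{equation}\label{eq:affine}
 \psi'(\tau)=c\,\psi(\tau)+\alpha e^\tau+\beta e^{-\tau},\qquad\tau\in\RR.
\end{equation}
\end{lemma}

The proof propagates ratios of facet weights across faces of codimension two. This is the classical method for lifting simple cell complexes \cite{Aurenhammer,Rybnikov}, and it also underlies \cite{JJV}.

\begin{lemma}\label{lem:normalize}
Let $\psi,\psi'$ be the restrictions to geodesics of the height functions of $\cL^2(\rho)$ and $\cL^2(\rho')$, coupled in any way. Let $M_\rho,M_{\rho'}$ be the associated functions \eqref{eq:MW}. Almost surely, whenever \eqref{eq:affine} holds, we have $\alpha=\beta=0$ and $M_{\rho'}(ct)=M_\rho(t)$ for all $t$. If $\rho=\rho'$, then also $c=1$.
\end{lemma}

We also use the transfer theorem \cite{Kallenberg} in the following form. If a random tessellation has the law of $\cL^2(\rho)$, then on an extension of the probability space it equals $\cL(\eta)$ for a Poisson process $\eta$ with intensity $\Lambda^2_\rho$.

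\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
A dilation of the generators does not change the cells, which proves the first claim. Suppose that the two laws are not mutually singular. Then neither are the laws of the planar sections. These sections can therefore be coupled so that they coincide with positive probability.

On this event apply Lemma~\ref{lem:lift} in $\HH^2$, and then Lemma~\ref{lem:normalize}. By Proposition~\ref{prop:direct}, we obtain $c>0$ such that $\Lambda^d_{\nu'}$ and the image of $\Lambda^d_\nu$ under $x\mapsto cx$ have the same function $M$. By \eqref{eq:M} and the injectivity of $J^{d/2}$, these measures are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Proposition~\ref{prop:direct} gives (2)$\Rightarrow$(1). Assume (1), and let $M$ and $t_*=\sqrt{s_*}$ belong to $\Lambda_\rho^k$. By Proposition~\ref{prop:direct}, the planar sections of $\cT$ are Poisson-Laguerre tessellations with the same function $M$.

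\emph{Step 1: a global height function.} In the Beltrami--Klein model, call a geodesic or a plane \emph{rational} if it is spanned by points with rational coordinates. For each rational plane $P$, realize $\cT\cap P$ as the diagram of a Poisson process, with height function $\varphi_P$.

Let $P\ne P'$ be rational planes that share a rational geodesic $g$, and let $N$ be the three-dimensional subspace they span. Almost surely $\cT\cap N$ is a tessellation, the planes $P,P'$ are regular, and $g$ is generic. By Fubini's theorem, almost every plane in $N$ is regular. Lemmas~\ref{lem:ends}--\ref{lem:normalize} show that $\varphi_P=\varphi_{P'}$ on $g$. Any two rational geodesics through a rational point lie in a rational plane. Hence the functions $\varphi_P$ define a single function $\varphi$ on the rational points.

In Klein coordinates $z$, multiplication by $\sqrt{1-\|z\|^2}$ turns power functions into affine functions. So $f(z)=\sqrt{1-\|z\|^2}\,\varphi(z)$ is concave along rational segments, and it is affine along those inside a cell. It follows that, on the rational points in the interior of a cell $C$, the function $f$ agrees with an affine function $f_C$. Concavity gives $f\le f_C$ at all rational points.

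Consequently there are vectors $x(C)$ such that $\varphi$ extends to the continuous function $\min_Cp_{x(C)}$, which equals $p_{x(C)}$ on $C$. Its restriction to each rational plane $P$ is $\varphi_P$. Distinct cells have distinct vectors, as one sees in a rational plane that meets both interiors. Hence $\cT$ is the Laguerre diagram of these vectors.

\emph{Step 2: the measure $\nu$.} Let $(Y,Y_0)\in\RR^d\times\RR$ be the vector of the cell that contains $o$, and put $\rho_1=J^{(k-1)/2}\rho$. On a rational geodesic, $\varphi$ is distributed as the height function of a Poisson process with intensity $\Lambda^1_{\rho_1}$. This intensity has Lebesgue density $\rho_1(t^2-y^2)$ at $(y,t)\in\cC$. If $\theta$ is the direction of a rational geodesic through $o$, the Mecke formula shows that $(Y\cdot\theta,Y_0)$ has density
\begin{equation}\label{eq:density}
 e^{-M(t)}\rho_1(t^2-y^2)\,\one\{|y|<t<t_*\}.
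\end{equation}
By continuity this holds for all unit vectors $\theta$. It then also holds for an independent uniform direction $\Theta$. Thus $(\|Y\|\Theta_1,Y_0)$ has density \eqref{eq:density}.

Write the law of $(\|Y\|,Y_0)$ as $e^{-M(t)}\lambda_t(\dd r)\,\dd t$. By \eqref{eq:density}, $\lambda_t$ is concentrated on $(0,t]$ for almost every $t<t_*$. For $r>0$, the variable $r\Theta_1$ has density $b\,r^{2-d}(r^2-y^2)^{(d-3)/2}$ on $(-r,r)$, where $b>0$ depends only on $d$. Hence, for almost all $|y|<t<t_*$,
\[
 \rho_1(t^2-y^2)=b\int_{(|y|,t]}r^{2-d}(r^2-y^2)^{(d-3)/2}\,\lambda_t(\dd r).
\]
Substitute $s=t^2-r^2$. For almost every $t<t_*$ we find a nonnegative, locally finite measure $\nu_t$ on $[0,t^2)$ with $\rho_1=J^{(d-1)/2}\nu_t$ on this interval. By injectivity, the $\nu_t$ are restrictions of one measure $\nu$ on $[0,s_*)$. The semigroup property and injectivity then give $\rho=J^{(d-k)/2}\nu$.

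\emph{Step 3: admissibility.} By \eqref{eq:M}, the measure $\Lambda:=\Lambda_\nu^d$ has the same function $M$ as $\Lambda^k_\rho$, and hence the same threshold. If $t_*=\infty$, we are done. Let $t_*<\infty$, and suppose that \eqref{eq:shepp} fails for $\Lambda$. Put $B=\bar B(o,1)$ and
\[
 K(u,u'):=\exp\Lambda\{x:p_x(u)<t_*,\ p_x(u')<t_*\}.
\]
By Lemma~\ref{lem:lens} and \eqref{eq:large}, $K$ is integrable over $B\times B$.

For rational $u,u'$, the pair $(\varphi(u),\varphi(u'))$ has the same law as for a Poisson process with intensity $\Lambda$, because this law only involves one geodesic. By continuity, the same holds for all $u,u'$. For $t<t_*$, define a random measure on $B$ by $Z_t(\dd u)=e^{M(t)}\one\{\varphi(u)>t\}\Vol(\dd u)$. Then
\[
 \EE Z_t(B)=\Vol(B),\qquad \EE\,Z_t^{\otimes2}\le K\,\Vol^{\otimes2}.
\]

Almost surely $\varphi\le t_*$. By \eqref{eq:mid}, a point where $\varphi=t_*$ is not the midpoint of a segment within a cell, so it is a vertex. The number $N_*$ of such points in $B$ is therefore finite. Let $E_t$ be the event that $\{\varphi>t\}\cap B$ can be covered by $n$ sets of diameter at most $\varepsilon$. Then $\limsup_{t\uparrow t_*}\PP(E_t^c)\le\PP(N_*>n)$. On $E_t$ we have $Z_t(B)^2\le n\,Z_t^{\otimes2}\{\dist\le\varepsilon\}$. The Cauchy--Schwarz inequality on $E_t$ and on $E_t^c$ yields
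\[
 \Vol(B)\le\Bigl(n\iint_{B^2\cap\{\dist\le\varepsilon\}}K\Bigr)^{1/2}+\Bigl(\PP(N_*>n)\iint_{B^2}K\Bigr)^{1/2}.
\]
Letting first $\varepsilon\to0$ and then $n\to\infty$ gives a contradiction. Hence $\nu$ is $d$-admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thresholds}]
In (1)--(3), the measure $\rho$ on $[0,\infty)$ is a multiple of $J^\gamma\delta_{s_0}$, where $J^0$ is the identity. The parameters $(\gamma,s_0)$ are $(\frac{a-k+2}2,0)$ in (1), $(\beta+1,1)$ in (2), and $(0,1)$ or $(0,0)$ in (3). Put $\alpha=(d-k)/2$. If $\alpha\le\gamma$, the semigroup property gives $\rho=J^\alpha\nu$ with $\nu\ge0$. If $\alpha>\gamma$, such a representation would make $\delta_{s_0}$ a multiple of the absolutely continuous measure $J^{\alpha-\gamma}\nu$, which is impossible. Now apply Theorem~\ref{thm:converse}.

For (4), choose $t$ and $a>1$ with $0<M(t)\le M(at)<\infty$. An extension to $\HH^d$ implies \eqref{eq:growth}, and this fails for large $d$.
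\end{proof}

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
\emph{Step 1: rays meet many cells.} A fixed ray is almost surely not contained in a cell. Otherwise, by Theorem~\ref{thm:existence}(3), its endpoint would be a nucleus of a planar section through the ray, which has probability zero. Apply Fubini's theorem to the rays from a countable dense set of points. A cell contains all rays from its interior points to its ideal points. So almost surely the ideal points of each cell form a null subset of the sphere.

Consequently, from \emph{every} point of $\HH^d$, almost every ray ends outside these sets and lies in no hyperplane spanned by a facet. Such a ray meets the interiors of infinitely many cells.

\emph{Step 2: a probability estimate.} Put $j=17d$ and fix $R>0$. Let $u_-,u_+,w$ be deterministic points with $\dist(u_-,u_+)\ge2n$, and suppose that the midpoint $u$ of $[u_-,u_+]$ satisfies $\dist(u,w)\le R$. Call this triple \emph{bad} if $u_-$ and $u_+$ lie in one cell and $[u,w]$ meets the interiors of at least $j$ cells. This event is determined by the section with a plane through the three points.

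In that section, $\varphi(u_\pm)\le e^{n/2}$ except with probability $2e^{-M(e^{n/2})}$. If this bound holds and the triple is bad, the generator $x$ of the common cell satisfies $p_x(u)\le2e^{-n/2}$ by \eqref{eq:mid}. By the Lipschitz property, each generator $x'$ whose cell meets $[u,w]$ satisfies $p_{x'}(u)\le2e^{2R-n/2}$. By \eqref{eq:growth}, $M(t)\lesssim t$ for small $t$ and $M(t)\gtrsim t$ for large $t$. Hence
\[
 \PP(\text{the triple is bad})\le2e^{-M(e^{n/2})}+M(2e^{2R-n/2})^j\lesssim e^{-jn/2}
\]
for large $n$, with constants that depend on $R$, $d$ and $\rho$.

Let $\mathcal N_n$ be an $e^{-2n}$-dense subset of $B(o,2n)$ with $O(e^{4dn})$ points. Since $j/2>8d$, the Borel--Cantelli lemma applies. Almost surely, for each integer $R$ and each $w$ in a fixed countable dense set, there is no bad triple with $u_\pm\in\mathcal N_n$ once $n$ is large.

\emph{Step 3: conclusion.} Suppose that a cell $C$ has two ideal points. Then it contains a complete geodesic $\gamma$, and also some ball $B(q,\varepsilon)$. By Step~1, there is $w$ in the countable dense set such that $[u,w]$ meets the interiors of $j$ cells for all $u$ near $\gamma(0)$.

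Let $q_\pm=\gamma(\pm(n+1))$ and $D_\pm=\dist(q_\pm,q)\le n+O(1)$. Consider the point of $[q_\pm,q]$ at distance $1/n$ from $q_\pm$. The convex hull of $q_\pm$ and $B(q,\varepsilon)$ contains the ball around this point whose radius $r$ is given by $\sinh r=\sinh(1/n)\sinh\varepsilon/\sinh D_\pm$. For large $n$ we have $r>e^{-2n}$. So there are $u_\pm\in C\cap\mathcal N_n$ within distance $2/n$ of $q_\pm$. They are at least $2n$ apart, and their midpoint tends to $\gamma(0)$. This produces bad triples for all large $n$, contradicting Step~2.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Fix a cell $C$, and let $n_F$ be the outer unit normal of a facet $F$ of $C$. The facet $F$ lies in a single other cell $C_F$. Indeed, the other cells cover $F$. If two of them met $F$ in sets of the same dimension as $F$, a regular plane through both sets would give a section that is not normal and face-to-face.

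Let $H$ be a regular plane, with chosen generators $x_H(\cdot)\in\lin H$. If $H$ meets $F$, the power functions of $x_H(C)$ and $x_H(C_F)$ agree on the edge $F\cap H$. Therefore
\begin{equation}\label{eq:omega}
 x_H(C_F)-x_H(C)=\omega_H(F)\,\proj_Hn_F\qquad\text{for some }\omega_H(F)>0.
\end{equation}
The same weight $\omega_H(F)$ is obtained from the side of $C_F$.

Let $e=F_1\cap F_2$ be a face of $C$ of codimension two that is met by $H$. By normality, the sections of $C_{F_1}$ and $C_{F_2}$ share an edge. Since $H$ is generic, $C_{F_1}\cap C_{F_2}$ spans a hyperplane. This hyperplane contains $e$, so its normal $n_e$ lies in the span of $n_{F_1}$ and $n_{F_2}$. The map $\proj_H$ is injective on this span, because the edges $F_1\cap H$ and $F_2\cap H$ are not collinear. The vector $x_H(C_{F_1})-x_H(C_{F_2})$ is a multiple of $\proj_Hn_e$, so \eqref{eq:omega} gives
\[
 \omega_H(F_1)\,n_{F_1}-\omega_H(F_2)\,n_{F_2}\in\RR\,n_e.
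\]
Thus the ratio $\chi(F_1,F_2):=\omega_H(F_1)/\omega_H(F_2)$ depends neither on $H$ nor on the generators. By density of the regular planes, it is defined for all adjacent facets.

There is a positive function $\omega$ on the facets of $C$ with $\chi(F_1,F_2)=\omega(F_1)/\omega(F_2)$. In $\HH^2$, take $\omega=\omega_P$. In $\HH^3$, each vertex of $C$ is cut off by a regular plane that meets exactly the facets at this vertex. So the product of the ratios $\chi$ around each vertex is $1$. The boundary of $C$ is a sphere with at most one point removed, and hence is simply connected. The product around every closed chain of adjacent facets is therefore $1$, and $\omega$ exists.

For each regular plane $H$, the boundary of $C\cap H$ is connected, because this set has at most one ideal point. Hence $\omega_H/\omega$ is constant on the facets of $C$ that $H$ meets. In particular, $\omega_{P'}/\omega_P$ takes the same value at the facets where $g$ enters and leaves $C$. As $C$ was arbitrary, this quotient has one value $c$ at all facets crossed by $g$.

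By \eqref{eq:omega}, the derivative of $\psi$ jumps by $-\omega_P(F)\loren{n_F}{\dot g}$ at such a facet, and similarly for $\psi'$. So $\psi'-c\psi$ is continuously differentiable and piecewise of the form $\alpha e^\tau+\beta e^{-\tau}$. It then has this form on the whole line.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normalize}]
By Lemma~\ref{lem:height}, both $\psi$ and $\psi'$ grow at most quadratically. So \eqref{eq:affine} forces $\alpha=\beta=0$. By mixing and the ergodic theorem, the empirical distribution of $\psi(1),\dots,\psi(n)$ converges almost surely to the law with tail $e^{-M_\rho}$. The analogous statement holds for $\psi'$. Thus $\psi'=c\psi$ implies $M_{\rho'}(ct)=M_\rho(t)$ for all $t$. If $\rho=\rho'$, then $c=1$ by \eqref{eq:growth}, because $M_\rho$ takes a finite positive value.
\end{proof}

\end{document}
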